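\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Convergence to self-similarity for hydraulic fractures]{A monotonicity formula and convergence to self-similarity for symmetric hydraulic fractures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long time behavior of the fractional thin film equation with the exponents that describe a plane hydraulic fracture: cubic mobility and the half Laplacian. Every even weak solution with compactly supported initial datum converges to the self-similar crack at an algebraic rate. The datum can be arbitrarily far from the self-similar profile, and its support can be disconnected. The proof rests on a new scale-invariant Lyapunov functional. We also show that the even source-type solution is unique and that weak solutions exist.
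\end{abstract}

\maketitle

\section{Introduction}

In \cite{DV}, Delgadino and Vaughan combined continuous Steiner symmetrization with a convexity argument to study the fractional thin film equation
\[
\partial_t u=\operatorname{div}\big(u^n\nabla(-\Delta)^s u\big).
\]
For $n=1$ and $s<1/2$, they proved that a compactly supported Lipschitz self-similar profile is determined by its mass. Convergence to a profile had been obtained by Segatti and V\'azquez \cite{SV}, also for $n=1$ and under an additional integrability assumption.

The motivation for these works is the growth of a fluid-filled crack in an elastic solid \cite{GdK,SS}. In that model, $n=3$ and $s=1/2$. Writing $\Lambda=(-\Delta)^{1/2}$, the opening $u\geq0$ of the crack solves
\begin{equation}\label{eq:HF}
\partial_t u+\partial_x(u^3f)=0,\qquad f=-\partial_x\Lambda u,\qquad\hbox{in}~\R\times(0,\infty).
\end{equation}
The purpose of this paper is to settle the long time behavior of \eqref{eq:HF} for symmetric cracks of zero toughness.

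Linear mobility is special. For $n=1$ the equation is a Wasserstein gradient flow \cite{Lisini}, and it remains one in self-similar variables. This provides the Lyapunov functional used in \cite{DV,SV}, and in \cite{CT,MMS} for $s=1$. For $n\neq1$ this structure is lost. Imbert and Mellet constructed weak solutions of \eqref{eq:HF} for periodic data of full support \cite{IM11}, as well as self-similar solutions \cite{IM15}, whose uniqueness they left open. See \cite{ST} for recent work on existence and finite speed of propagation, and \cite{GI} for a perturbative stability theorem for a local equation. We know of no earlier convergence result for \eqref{eq:HF} with large data.

\subsection{Long time behavior}

By \cite[Proposition 2.2]{IM15}, there is an even function $U$, smooth and positive in $(-1,1)$ and zero elsewhere, such that
\begin{equation}\label{eq:U}
F:=-(\Lambda U)'=\frac{x}{U^2}\quad\hbox{in}~(-1,1),\qquad U\sim C^*(1-x^2)^{2/3}\quad\hbox{as}~|x|\to1,
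\end{equation}
with $C^*>0$. Then $(6t)^{-1/6}U((6t)^{-1/6}x)$ solves \eqref{eq:HF}. Let $M=\int_0^1U$. Since $au(x,a^3t)$ is a solution whenever $u$ is, there is no loss in fixing the mass to be $2M$. We set
\[
E(u)=\frac12\int_\R u\Lambda u\,dx,\qquad D(u)=\int_{\{x>0,\,u>0\}}u^3f^2\,dx.
\]

\begin{defn}\label{defn:weak}
An even, nonnegative function $u$ of mass $2M$ is \emph{admissible} if $u\in H^{1/2}(\R)\cap C^\alpha(\R)$ for some $\alpha>1/2$, $f\in L^2_{\rm loc}(\{u>0\})$, and $D(u)<\infty$.

A \emph{weak solution} is a function $u\in C((0,\infty);L^1(\R))$ that is admissible at almost every time, satisfies $E(u(t_2))+2\int_{t_1}^{t_2}D(u)\,dt\leq E(u(t_1))$ for almost all $t_1<t_2$, and solves \eqref{eq:HF} in distributions, with zero flux on $\{u=0\}$.
\end{defn}

The condition $\alpha>1/2$ expresses zero toughness. It excludes the stationary cracks $c\,(L^2-x^2)_+^{1/2}$. Our main result is the following.

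\begin{thm}\label{thm:main}
There is a universal $\delta>0$ with the following property. Let $u$ be a weak solution such that $\int x^6u(x,t_0)\,dx<\infty$, or more generally such that the quantity $N(u(t_0))$ in \eqref{eq:N} is finite, for some $t_0>0$. Then there is $C=C(u)$ such that
\[
\big\|(6t)^{1/6}u\big((6t)^{1/6}\,\cdot\,,t\big)-U\big\|_{L^1(\R)\cap H^{1/2}(\R)}\leq Ct^{-\delta}\quad\hbox{for all}~t\geq1.
\]
\end{thm}

The same argument, run backwards in time, gives uniqueness for a point source. No self-similarity is assumed.

\begin{cor}\label{cor:source}
The only weak solution with $u(t)\rightharpoonup2M\delta_0$ as $t\to0$ is $(6t)^{-1/6}U((6t)^{-1/6}x)$.
\end{cor}

\subsection{A monotonicity formula}

We label fluid particles by the mass $m=\int_0^yu$, and compare different cracks at equal labels. The function
\[
\Sigma(x)=\int_{|x|}^1\frac{x'}{U(x')}\,dx'
\]
is thus also a function of $m=\int_0^xU$, with $\Sigma_m=-F$. Define the weighted length of a crack and its rate of change along \eqref{eq:HF} by
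\begin{equation}\label{eq:N}
N(u)=\int_0^\infty\Sigma\big|_{m=\int_0^yu}\,dy,\qquad \dot N(u)=\int_0^Mu^2fF\,dm.
\end{equation}
At $u=U$, the four quantities $E,D,N,\dot N$ all equal $\nu_*:=\int_0^1\Sigma\,dx$. Under the dilation $u_\lambda(y)=\lambda u(\lambda y)$ they are multiplied by $\lambda^2,\lambda^8,\lambda^{-1},\lambda^5$, respectively.

\begin{thm}\label{thm:mono}
Every admissible $u$ with $N(u)<\infty$ satisfies
\[
EN^2\geq\nu_*^3\qquad\hbox{and}\qquad \frac{D}{E}\geq\frac{\dot N}{N}.
\]
More precisely, if $u$ is dilated so that $E=N$, then $\mathcal G:=D-\dot N$ satisfies
\begin{equation}\label{eq:quant}
0\leq E-\nu_*\leq C\mathcal G,\qquad|\dot N-\nu_*|\leq C(\mathcal G+\mathcal G^{1/2}),
\end{equation}
where $C$ is universal. Consequently, $EN^2$ is nonincreasing along weak solutions.
\end{thm}

As in \cite{CHVY,DV}, we test the equation with a deformation that is slowed down where the crack is thin. We slide a self-similar barrier under $u$ until it touches at a label $m_0$. For $m<m_0$, we use a velocity that nearly vanishes at the contact point and obeys a Pohozaev inequality with equality at $U$. Since this velocity points outwards, the attraction of the fluid beyond $m_0$ has a favorable sign. For $m>m_0$, the crack can be arbitrarily thin or disconnected. There we use a stress $\sigma$, with $\sigma_m=-f$, that satisfies a comparison principle in the mass variable.

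\begin{rem}
The estimates for $m>m_0$ involve explicit constants. They are elementary to check, but they are specific to $n=3$ and $s=1/2$. Evenness is used in the proof, and we do not treat general data. We do not claim that $\delta$ is optimal.
\end{rem}

\subsection{Existence}

The solutions in \cite{IM11} have full support. We therefore also show that Theorem \ref{thm:main} applies to every symmetric initial crack of finite energy and bounded support.

\begin{prop}\label{prop:exist}
For every even, nonnegative, compactly supported $u_0\in H^{1/2}(\R)$ of mass $2M$, there is a weak solution $u\in C([0,\infty);L^1(\R))$ with $u(0)=u_0$ and $N(u(t))<\infty$ for all $t$.
\end{prop}

\subsection{Organization of the paper}

Section \ref{sec:stress} introduces the stress. Section \ref{sec:profile} contains bounds for $U$ and comparisons with $U$. Theorem \ref{thm:mono} is proved in Section \ref{sec:mono}. Theorem \ref{thm:main} and Corollary \ref{cor:source} are deduced in Section \ref{sec:main}. Section \ref{sec:exist} is devoted to Proposition \ref{prop:exist}.

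\section{The stress in mass coordinates}\label{sec:stress}

In this section $u\geq0$ is bounded and continuous in $\{u>0\}$, with $f\in L^2_{\rm loc}(\{u>0\})$. By elliptic regularity, $u$ is locally $H^2$, hence $C^{1,1/2}$, in this set. We write $Y(m)$ for the position of the label $m$, so that $dY=dm/u$ where $u>0$. At labels beyond the mass of $u$, we set $u=0$ and $Y=\pm\infty$. For $u(y)>0$, define
\begin{equation}\label{eq:sigma}
\sigma[u](y)=\frac2\pi\lim_{\eps\to0}\iint_{\substack{a<y<b\\ b-a>\eps}}\frac{u(y)^2-u(a)u(b)}{(b-a)^3}\,da\,db=u\Lambda u-\Theta[u],
\end{equation}
where
\[
\Theta[u](y)=\frac2\pi\iint_{a<y<b}\frac{(u(a)-u(y))(u(b)-u(y))}{(b-a)^3}\,da\,db.
\]
Differentiation gives $\Theta'=u'\Lambda u$. Hence $\sigma'=-uf$, that is,
\[
\sigma_m=-f.
\]
At a fixed label, $u_\lambda=\lambda u$ and $\sigma[u_\lambda]=\lambda^3\sigma[u]$.

\begin{lem}\label{lem:relative}
Let $u,v$ have position maps $Y,X$, and be positive at the label $m$. Set $w=u(m)/v(m)$, $X_i=X(m_i)$ and $Y_i=Y(m_i)$. Then, at $m$,
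\begin{equation}\label{eq:relative}
\sigma[u]=w^3\sigma[v]+\frac2\pi\lim_{\eps\to0}\iint_{\substack{m_1<m<m_2\\X_2-X_1>\eps}}\bigg(\frac{w^3}{(X_2-X_1)^3}-\frac1{(Y_2-Y_1)^3}\bigg)dm_1\,dm_2.
\end{equation}
In particular, if $\{v>0\}$ is an interval and $u\geq v$ at all labels, with equality at $m$, then $\sigma[u](m)\leq\sigma[v](m)$.
\end{lem}

\begin{proof}
By \eqref{eq:sigma}, $\frac\pi2\sigma[u]$ is the limit of $u^2/\eps-\iint_{Y_2-Y_1>\eps}(Y_2-Y_1)^{-3}dm_1dm_2$. With $h_i=|m_i-m|$ and $h=h_1+h_2$, we have
\[
X_2-X_1=w\,(Y_2-Y_1)\big(1+c(h_2-h_1)+O(h^{3/2})\big)
\]
for some $c$. The linear term is odd under $h_1\leftrightarrow h_2$. Replacing the cutoff by $X_2-X_1>w\eps$ therefore changes the integral by $O(\eps^{1/2})$. Now subtract $w^3$ times the formula for $v$.
\end{proof}

We call $v$ \emph{tame} if $\{v>0\}$ is a bounded interval and, for some $\gamma\in[0,2/3]$,
\[
v\asymp d^\gamma,\qquad|v'|\leq Cd^{\gamma-1},\qquad\|v''\|_{L^2(B_{d/2})}\leq Cd^{\gamma-3/2},
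\]
where $d$ is the distance to the endpoints. Let $u,v$ be tame with the same labels. We regard $w=u/v$ and $\ell=1/w=dY/dX$ as functions of $X$, and write $\av{\cdot}$ for the average over $(a,b)$. The truncated integrals in \eqref{eq:relative} are bounded by $Cw^3v^2/d$. Thus, whenever $w^3v^2\phi/d$ is integrable,
\begin{equation}\label{eq:weakform}
\int\sigma[u]\,\phi\,dX=\int\sigma[v]\,w^3\phi\,dX+\iint_{a<b}\mathcal K_v\,\big(\av{w^3\phi}-\av{\ell}^{-3}\av{\phi}\big)\,da\,db,
\end{equation}
where $\mathcal K_v=\frac2\pi v(a)v(b)(b-a)^{-2}$ and the last integral is the limit of those over $b-a>\eps$. In the same way, \eqref{eq:sigma} gives $\int\sigma[v]\,dX=2E(v)$ if $\gamma>0$. Formula \eqref{eq:weakform} is a ground state representation in the spirit of \cite{FS}, and part (1) below is an inequality of Picone type, compare \cite{BF}.

\begin{lem}\label{lem:picone}
Let $J$ be an interval of labels on which $u>0$, and let $\sigma=\sigma[u]$.
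\begin{enumerate}
\item If $u>0$ on $\overline J$ and $v$ is tame with $\gamma>0$ and labels $J$, then $\int_J\sigma v^2u^{-3}\,dm\leq2E(v)$.
\item If $\sigma\geq0$ on $J$, then
\begin{equation}\label{eq:resist}
\int_J\sigma^{2/3}u^{-2}\,dm\leq2.35\,|J|^{1/3},\qquad\int_J\sigma^{1/3}\,dY\leq1.533\,|J|^{2/3}.
\end{equation}
\item If $u\in C^\alpha(\R)$ with $\alpha>1/2$, and $u\to0$ at an endpoint $m_*$ of $J$, then $\liminf_{m\to m_*}\sigma\leq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Removing the mass outside $J$ increases $\sigma$ and leaves a tame function with $\gamma=0$. Apply \eqref{eq:weakform} with $\phi=\ell^3$, and use $\av{\ell^3}\geq\av\ell^3$.

(2) By exhaustion, we may assume that $u>0$ on $\overline J$. By (1) and H\"older's inequality, the cube of the first integral is at most $(2E(v))^2\int v^{-3}dX$. Take for $v$ a horizontal stretching of $(1-X^2)_+^{1/5}$. The Fourier transform and the Weber--Schafheitlin integral give $2E(v)=5\Gamma(6/5)^2/\Gamma(7/10)^2<2.502$. Moreover, $\int v^{-3}dX/|J|=B(\frac12,\frac25)/B(\frac12,\frac65)<2.055$. This proves the first bound. The second follows by Cauchy--Schwarz.

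(3) H\"older continuity gives $u^{1+1/\alpha}\leq C|m-m_*|$, so $u^3=o(|m-m_*|)$. A positive lower bound for $\sigma$ near $m_*$ would contradict \eqref{eq:resist}.
\end{proof}

Let $u$ be admissible and $m_0\geq0$. On a component $J$ of $\{m>m_0:u>0,~\sigma>0\}$, parts (2) and (3) give
\[
\tfrac34\sup_J\sigma^{4/3}\leq\int_J\sigma^{1/3}|f|\,dm\leq C|J|^{1/6}\Big(\int_Ju^2f^2dm\Big)^{1/2}.
\]
Using the second bound in \eqref{eq:resist} and summing over $J$, we obtain, for $m\geq0$,
\begin{equation}\label{eq:crude}
\sigma\leq CD^{3/8}(M-m)^{1/8},\qquad\int_{m_0}^M\sigma_+\,dY\leq C\Big(\int_{m_0}^Mu^2f^2dm\Big)^{1/4}(M-m_0)^{3/4}.
\end{equation}
Here and below, $\sigma_+=0$ on $\{u=0\}$.

\begin{lem}\label{lem:energy}
If $u$ is admissible, then $E(u)\leq\int_{\{y>0,\,u>0\}}\sigma\,dy$. In particular, $E\leq CD^{1/4}$.
\end{lem}

\begin{proof}
Let $\Delta(h)=\|u(\cdot+h)-u\|_2^2$. Cauchy--Schwarz gives $\|\Theta[u]\|_1\leq CE(u)$. Moreover,
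\[
\pi\int\Theta[u]=\iint_{h,k>0}\frac{\Delta(h)+\Delta(k)-\Delta(h+k)}{(h+k)^3}\,dh\,dk=0.
\]
Let $\chi=\chi_0(u/\eps)$, where $\chi_0\geq0$ is smooth, equals $1$ near $0$, and vanishes on $[1/2,\infty)$. Then
\[
2E(u)=\int(1-\chi)\sigma+\Big[\langle\chi u,\Lambda u\rangle-\int\chi\Theta[u]\Big].
\]
By \eqref{eq:sigma}, the bracket increases when $u$ is replaced by $\min\{u,\eps\}$. It is then at most $CE(\min\{u,\eps\})$, which tends to zero with $\eps$. Since $\sigma_+$ is integrable, Fatou's lemma concludes the proof.
\end{proof}

\section{The self-similar profile}\label{sec:profile}

From now on, $x=x(m)$ denotes the position map of $U$. Interior estimates for \eqref{eq:U}, rescaled at distance $d$ from $\pm1$, give $|U^{(j)}|\leq C_jd^{2/3-j}$. Thus $U$ is tame, $U\in H^1(\R)$, and, by interpolation, $|U'|\sim\frac23U/d$ at the tips. Since $\sigma[U]=O(d^{1/3})$, we have $\sigma[U]=\Sigma$.

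The odd function $z=U'-\eps x(1-x^2)^{-1/2}$, extended by zero, satisfies $\Lambda z\leq0$ in $(0,1)$ and tends to $-\infty$ at $1$. It cannot have a positive maximum in $(0,1)$. Hence $U$ is nonincreasing on $[0,1]$.

On $[0,1]$ we use the measures
\[
d\mu=\Sigma\,dx,\qquad d\nu=xF\,dm=-x\Sigma'\,dx.
\]
They satisfy $\nu([x,1])=x\Sigma(x)+\mu([x,1])$, and both have mass $\nu_*$.

\subsection{Explicit bounds}

\begin{lem}\label{lem:compare}
Let $v_1,v_2\in H^1(\R)$ be even, nonincreasing on $[0,1]$, smooth and positive in $(-1,1)$, and zero elsewhere. If $v_1^2f[v_1]\leq x\leq v_2^2f[v_2]$ in $(0,1)$, then $v_1\leq v_2$.
\end{lem}

\begin{proof}
The functions $v^R(x)=Rv_2(x/R)$ increase with $R$ and satisfy $(v^R)^2f[v^R]\geq x$ in $(0,R)$. Define $\rho(x)>x$ by $v^{\rho(x)}(x)=v_1(x)$, and set $\rho(1)=1$. Then $\rho$ is continuous. Suppose that $\rho(x_*)>1$, and let $x_1$ minimize $\rho$ on $[x_*,1]$. Set $R(x)=\min_{[|x|,x_1]}\rho$ and $\underline v(x)=v^{R(x)}(x)$ for $|x|\leq x_1$, and $\underline v=v_1$ elsewhere. Then $e=v_1-\underline v\in H^1$ is nonnegative and nontrivial.

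Near a point $x>0$ with $e(x)>0$, the radius $R$ is constant. The even function $\underline v-v^R$ is nonnegative on $(x,\infty)$ and nonpositive on $(0,x)$. Hence
\[
f[\underline v](x)-f[v^R](x)=\frac2\pi\int_0^\infty(\underline v-v^R)(y)\Big(\frac1{(y-x)^3}-\frac1{(y+x)^3}\Big)dy\geq0.
\]
Since $\int xe'\Lambda e=0$, approximating $e$ by $(e-\eps)_+$ gives the contradiction
\[
0\leq2E(e)=\int(xe)'\,\Lambda(v_1-\underline v)\leq\int x^2e\,(v_1^{-2}-\underline v^{-2})<0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:numbers}
Let $\omega=1-x^2$. Then
\begin{equation}\label{eq:Ubounds}
1.172\,\omega^{2/3}\leq U\leq1.254\,\omega^{2/3},\qquad1.196\,\omega^{1/3}\leq\Sigma\leq1.252\,\omega^{1/3}.
\end{equation}
Consequently, for $x\geq0$,
\begin{equation}\label{eq:num1}
\nu_*\leq1.054,\qquad M-m\leq\min\{0.927,\,0.38\,\Sigma^5\},\qquad\int_x^1\frac{dx'}{U}\leq1.51\,\Sigma(x),
\end{equation}
and, for $x\geq2/3$,
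\begin{equation}\label{eq:num2}
M-m\leq\min\{0.178,\,0.195\,\Sigma^5\},\qquad\mu([x,1])\leq0.28\,\Sigma(x).
\end{equation}
Finally, $\Sigma\geq0.98$ and $m\leq0.75$ on $[0,2/3]$, while $\Sigma\geq1.08$ and $m\leq0.6$ on $[0,1/2]$.
\end{lem}

\begin{proof}
Let $v=\omega^{2/3}-0.03\,\omega^{3/2}$. By \cite{Dyda},
\[
\Lambda\omega_+^a=\frac{2\Gamma(a+1)}{\sqrt\pi\,\Gamma(a+\frac12)}\,{}_2F_1(1,\tfrac12-a;\tfrac12;x^2)\quad\hbox{in}~(-1,1).
\]
Differentiating and using Euler's transformation, we find
\[
v^2f[v]/x=(1-0.03\,\omega^{5/6})^2\,(H-0.18\,\omega^{4/3}),\qquad H=c_*\,{}_2F_1(-\tfrac12,\tfrac23;\tfrac32;x^2),
\]
where $c_*=4\Gamma(5/3)/(3\sqrt\pi\,\Gamma(7/6))=0.73200\ldots$ All nonconstant terms of the series $H=c_*(1-\frac29x^2-\frac1{27}x^4-\cdots)$ are negative, and $H=8/(9\sqrt3)$ at $x=1$. Therefore
\[
0.5132+0.2188\,\omega\leq H\leq0.5423+0.217\,\omega.
\]
Since $\omega\leq\omega^{5/6}\leq(1+5\omega)/6$, this gives
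\begin{align*}
v^2f[v]/x&\geq(0.99-0.05\,\omega)(0.5132+0.0388\,\omega)\geq0.508,\\
v^2f[v]/x&\leq0.5423+0.187\,\omega-0.18\,\omega^{4/3}\leq0.565.
\end{align*}
Lemma \ref{lem:compare} yields $1.209\,v\leq U\leq1.254\,v$. Together with $1/v\leq\omega^{-2/3}+0.031\,\omega^{1/6}$, this proves \eqref{eq:Ubounds}.

For the rest, note that $\omega^{-a-1}\int_x^1\omega^a$ decreases in $x\in[0,1)$ for $a>-1$, and that $\int_x^1\omega^{1/3}\leq\frac34(\frac65)^{1/3}(1-x)\,\omega^{1/3}$ for $x\geq2/3$. The claims then follow from the values, rounded to five decimals,
\begin{gather*}
\textstyle\int_0^1\omega^{-2/3}=2.10327,\qquad\int_0^1\omega^{1/3}=0.84131,\qquad\int_0^{0.7}\omega^{1/3}=0.65716,\\
\textstyle\int_0^1\omega^{2/3}=0.73917,\qquad\int_0^{2/3}\omega^{2/3}=0.59737,\qquad\int_0^{1/2}\omega^{2/3}=0.47147.
\end{gather*}
The third value is recorded for later use.
\end{proof}

\subsection{Comparison with the profile}

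An upper bound on the stress gives an upper bound on the opening.

\begin{lem}\label{lem:upper}
Let $u$ be admissible, and suppose that $\sigma\leq a\Sigma+\varphi(\Sigma)$ on $\{u>0\}$. Here $a>0$, $\varphi\geq0$ is continuous, and $z\mapsto az+\varphi(z)$ is nondecreasing. Then $(u/U)^3\leq a+g$ at almost every label, where $g\geq0$ and
\begin{equation}\label{eq:gmass}
\int g\,d\mu=\int_0^1\varphi(\Sigma)\,dx.
\end{equation}
If moreover $\varphi$ is absolutely continuous, $\varphi(0)=0$, and $q=\varphi'(\Sigma)\in L^2(\nu)$, then
\begin{equation}\label{eq:gpoh}
\int(g-q)^2d\nu+\int g^2d\mu\leq\int q^2d\nu.
\end{equation}
\end{lem}

\begin{proof}
On $(-1,1)$, consider the scalar product
\[
\mathcal A(g,\phi)=\int\Sigma g\phi\,dx+\iint\mathcal K_U\big(\av{g\phi}-\av g\av\phi\big).
\]
Since $1/\Sigma$ is integrable, $\frac12\mathcal A(g,g)-\int\varphi(\Sigma)g\,dx$ has a unique minimizer $g$. It is even and nonnegative. Testing with $1$ gives \eqref{eq:gmass}.

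For $\kappa>1$, the function $\kappa^{-1/3}u(\kappa^{2/3}\cdot)$ has mass $2M/\kappa$ and stress $\sigma(\kappa m)$, so it satisfies the same bound on the stress. Letting $\kappa\to1$ at the end, we may assume that $z=(u/U)^3$ has compact support in $(-1,1)$. By \eqref{eq:relative} and Jensen's inequality $\av\ell^{-3}\leq\av z$,
\[
\sigma\geq\Sigma z+\mathrm{p.v.}\iint_{a'<x<b'}\frac{\mathcal K_U}{b'-a'}\big(z(x)-\av z\big)\,da'db'\quad\hbox{on}~\{z>0\}.
\]
The function $\bar z=(z-a)_+$ is Lipschitz, and $\phi=(\bar z-g)_+$ is supported in the compact set $\{z\geq a\}$, where the principal value converges uniformly. Thus $\mathcal A(\bar z,\phi)\leq\int\varphi(\Sigma)\phi=\mathcal A(g,\phi)$. It follows that $\mathcal A(\phi,\phi)\leq\mathcal A(\bar z-g,\phi)\leq0$, so $z\leq a+g$.

For \eqref{eq:gpoh}, compare $g$ with $g(\lambda\,\cdot)$, $\lambda<1$. This does not increase the double integral, because $U(\cdot/\lambda)\leq U$. On $[0,1]$, let
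\[
d\nu_\lambda=\frac{\Sigma(x)-\Sigma(x/\lambda)}{1-\lambda}\,dx,\qquad q_\lambda=\frac{\varphi(\Sigma(x))-\varphi(\Sigma(x/\lambda))}{\Sigma(x)-\Sigma(x/\lambda)},
\]
with $\Sigma=0$ beyond $1$. Minimality and $\int_0^1\varphi(\Sigma)g\,dx\geq\int g^2d\mu$ give
\[
\int(g-q_\lambda)^2d\nu_\lambda+\int g^2d\mu\leq\int q_\lambda^2\,d\nu_\lambda\leq\int q^2d\nu,
\]
the last step by Jensen's inequality. Now let $\lambda\to1$ and use Fatou's lemma.
\end{proof}

By \eqref{eq:crude} and \eqref{eq:num1}, $\sigma\leq CD^{3/8}\Sigma^{5/8}$. Applying Lemma \ref{lem:upper} and letting $a\to0$, we get
\begin{equation}\label{eq:W}
W:=\int_0^Mu^2F^2dm=\int(u/U)^2d\nu\leq CD^{1/4},\qquad\int_0^Mu^2|f|F\,dm\leq CD^{5/8}.
\end{equation}

We will use the nonnegative functions
\[
h(\ell)=\frac1{2\ell^2}+\ell-\frac32=\frac{(1-\ell)^2(1+2\ell)}{2\ell^2},\qquad k(\ell)=\frac2{\ell^3}-\frac5{2\ell^2}+\ell-\frac12=\frac{4+3\ell+2\ell^2}{\ell+2\ell^2}\,h(\ell).
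\]

\begin{lem}\label{lem:lower}
If $u$ is admissible, then $\mathcal F:=\frac12E+N-\frac32\nu_*\geq0$ and $\int_0^M|Y-x|\,dm\leq C(\mathcal F+\mathcal F^{1/2})$.
\end{lem}

\begin{proof}
For tame $u$ with $\gamma>0$, \eqref{eq:weakform} with $v=U$ and $\phi=\ell$ gives $E\geq\int(u/U)^2d\mu$. By Fatou's lemma, this extends to admissible $u$. To approximate $u$, cut it off, mollify it, add a small multiple of a wide dilation of $U$, and normalize the mass. Hence
\[
\mathcal F\geq\int h(U/u)\,d\mu+\int_{\{y>0,\,u=0\}}\Sigma\,dy.
\]
To conclude, use $\int|Y-x|\,dm\leq\int(M-m)|dY-dx|$, $M-m\leq C\Sigma$, and $|1-\ell|\leq C(h+h^{1/2})$.
\end{proof}

\section{On Theorem \ref{thm:mono}}\label{sec:mono}

Let $u$ be admissible with $E=N$. By Lemma \ref{lem:lower}, $E\geq\nu_*$. By scaling, it remains to prove the upper bounds in \eqref{eq:quant}. The monotonicity along solutions is justified in Section \ref{sec:main}. Unless stated otherwise, integrals are over positive labels.

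\subsection{The contact point}

For $0<R\leq1$, let $V(X)=RU(X/R)$. This crack has labels $|m|<R^2M$. Denote its position map, force, stress and measures by $X,F_R,\Sigma_R,\mu_R,\nu_R$. Then $V^2F_R=X$, both measures have mass $R^2\nu_*$, and at equal labels
\begin{equation}\label{eq:order}
V\leq U,\qquad X\geq x,\qquad F_R\geq F,\qquad\Sigma_R\leq\Sigma.
\end{equation}
Let $\Omega$ be the crack $c\,(L^2-y^2)_+^{1/2}$ with the same mass as $V$ and with stress identically $1$. Fix a small $\eps>0$ and consider the barrier
\[
\beta_R(m)=\max\{V(m)/1.99,~\eps\,\Omega(m)\},
\]
which increases with $R$. We write $o(1)$ for quantities that tend to zero with $\eps$ for fixed $u$.

If $u(0)=0$, set $m_0=0$. Otherwise, let $R$ be the largest radius with $\beta_R\leq u$ at all labels. Since $\Omega^3$ vanishes linearly in $m$, while $u^3$ vanishes faster, $u(R^2M)>0$. By maximality, $u=\beta_R$ at some label $m_0\in[0,R^2M)$. Set
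\[
x_0=x(m_0),\qquad S_0=\Sigma(m_0),\qquad I=(0,m_0),\qquad O=(m_0,M).
\]
When $u(m_0)>0$, Lemma \ref{lem:relative} gives $\sigma(m_0)\leq\max\{0.127\,\Sigma_R(m_0),\eps^3\}$. In particular,
\begin{equation}\label{eq:thin}
\sigma(m_0)\leq0.127\,S_0,\quad\hbox{unless}~S_0<\eps^3/0.127.
\end{equation}

Let $\tau=\sigma-\Sigma$ and $\psi=\sigma-\Sigma/2$, so that $\psi_m=-(f-F/2)$. For a set $J$ of labels, let $A_\pm(J)=\int_Ju^2(f-F/2)_\pm^2\,dm$. We abbreviate $A_\pm=A_\pm(O)$ and $A_I=A_+(I)+A_-(I)$. Completing the square gives
\begin{equation}\label{eq:square}
\mathcal G=A_I+A_++A_--\tfrac14W.
\end{equation}
Let $\mathcal J$ be the family of components of $\{m\in O:u>0,~\sigma>0.127\,\Sigma\}$.

\begin{lem}\label{lem:outer}
Let $J=(b,b')\in\mathcal J$. At every $m\in J$,
\begin{equation}\label{eq:rise}
\tfrac34\psi_+^{4/3}\leq\int_m^{b'}\sigma^{1/3}(f-F/2)_+\,dm'.
\end{equation}
If $S_0\geq\eps^3/0.127$, then also
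\begin{equation}\label{eq:fall}
\tfrac34\sigma^{4/3}-\tfrac3{16}\Sigma^{4/3}+0.139\,\Sigma(b)^{4/3}\leq\int_b^m\sigma^{1/3}(f-F/2)_-\,dm'.
\end{equation}
\end{lem}

\begin{proof}
We have $\sigma\geq\psi$, and $\liminf\psi\leq0$ at $b'$ by Lemma \ref{lem:picone}(3). This gives \eqref{eq:rise}. The same lemma shows that $u(b)>0$, so $\sigma(b)=0.127\,\Sigma(b)$ by \eqref{eq:thin}. Now write
\[
\int_b^m\sigma^{1/3}\psi_m=\tfrac34\big(\sigma^{4/3}-\sigma(b)^{4/3}\big)+\tfrac12\int_b^m\sigma^{1/3}F,
\]
and use $\sigma^{1/3}\geq\Sigma^{1/3}/2$ in the last integral.
\end{proof}

By \eqref{eq:rise} and \eqref{eq:resist}, $\psi_+^{8/3}\leq\frac{16}9\cdot2.35\,(M-m)^{1/3}A_+$ on $O$. With Lemma \ref{lem:numbers}, this yields
\begin{equation}\label{eq:K}
\psi\leq K^{3/8}\Sigma^{5/8}\quad\hbox{on}~O,\qquad\hbox{with}~K=3.03\,A_+,\quad\hbox{or}~K=2.43\,A_+~\hbox{if}~x_0\geq2/3.
\end{equation}
Either $x_0\geq2/3$ along a sequence $\eps\to0$, or $x_0<2/3$ for some $\eps<0.1$. We treat the two cases separately.

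\subsection{Contact near the tip}

Assume that $x_0\geq2/3$. Let $T=(m_0,R^2M)$ and $X_0=X(m_0)$. Let $\beta$ be one of $V/1.99$ and $\eps\Omega$ that touches $u$ at $m_0$. Define an even crack $\tilde u$, label by label, as $u$ on $I$ and $\beta$ on $T$. The contact is tangential, so $\tilde u$ is tame. On $I\cup T$, set
\[
w=\tilde u/V,\qquad\ell=1/w,\qquad\xi=2-\ell.
\]
Then $\ell\leq1.99$. This is clear if $\beta=V/1.99$. If $\beta=\eps\Omega$, then $|T|=o(1)$, and $V/\Omega\asymp(R-X)^{1/9}$ decreases on $T$ by the asymptotics of $U'$. On $I$, we also set
\[
r=f/F_R,\qquad\rho=r-1,\qquad\theta=F/F_R\in[0,1].
\]
By \eqref{eq:weakform} with $\phi=\ell$, we have $E(\tilde u)=\int w^2d\mu_R+\mathcal Q$, where
\[
\mathcal Q=\frac12\iint_{-R<a<b<R}\mathcal K_V\,Z,\qquad Z=\av{\ell^{-2}}-\av\ell^{-2}\geq0.
\]
The next inequality is the heart of the proof.

\begin{prop}\label{prop:core}
It holds that
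\[
\int_I\xi\rho\,d\nu_R\geq E(\tilde u)+0.01\,\mathcal Q+\int_{I\cup T}\big(k(\ell)-\ell\big)d\mu_R+\int_{I\cup T}h(\ell)\,d\nu_R-o(1).
\]
\end{prop}

\begin{proof}
Let $\tilde Y,\tilde f,\tilde\sigma$ belong to $\tilde u$.

\textit{Step 1. Replacing $u$ by $\tilde u$.} For a label in $I$ with position $y$, the function $G(y')=(y'-y)^{-3}-(y'+y)^{-3}$ is positive and decreasing for $y'>y$. Since $Y\leq\tilde Y$ on $T$, evenness gives
\[
f-\tilde f=\frac2\pi\Big(\int_OG(Y)\,dm-\int_TG(\tilde Y)\,dm\Big)\geq0.
\]
Seen from a label in $T$, the cracks $\tilde u$ and $\beta$ agree on the right, while every particle on the left is at least as close in $\tilde u$. Hence $\tilde f\leq f[\beta]\leq F_R$ and $\tilde\sigma\leq\sigma[\beta]$ on $T$. As $\xi>0$ and $d\nu_R=XF_R\,dm$, an integration by parts gives
\begin{equation}\label{eq:step1}
\int_I\xi\rho\,d\nu_R\geq\int_{I\cup T}X\xi(\tilde f-F_R)\,dm\geq\int_0^R\tilde\sigma\,(X\xi)'\,dX-\int\xi\,d\nu_R-2\eps^3.
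\end{equation}
We split $(X\xi)'=\ell+2(1-\ell)-X\ell'$. The first term contributes $E(\tilde u)$.

\textit{Step 2. The term $1-\ell$.} For $0<l,L\leq2$,
\[
(l^{-3}-L^{-3})(1-l)+\frac{3(1-L)}{L^4}(l-L)=\frac{(L-l)^2}{L^4l^3}\big[L^2+2Ll+3l^2-Ll(L+2l)\big]\geq0.
\]
Indeed, by homogeneity it suffices to check the bracket for $L=2$ and for $l=2$, where it equals $4-l^2$ and $(2-L)(L+6)$. Take $l=1.005\,\ell$ and $L=\av l$, and average. This shows that the double integral in \eqref{eq:weakform} is nonnegative for $\phi=1-1.005\,\ell$. Therefore
\[
\int_0^R\tilde\sigma\,(1-\ell)\,dX\geq\int(w^3-w^2)\,d\mu_R+0.005\,\mathcal Q.
\]

\textit{Step 3. The term $X\ell'$.} For $\phi=X\ell'$, the parenthesis in \eqref{eq:weakform} equals $-\frac12(a\partial_a+b\partial_b)Z$. After an integration by parts, the double integral becomes
\[
\frac1\pi\iint\frac{aV'(a)V(b)+V(a)\,bV'(b)}{(b-a)^2}\,Z\,da\,db\leq0.
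\]
There are no boundary terms, since $Z$ vanishes quadratically on the diagonal, while $V\asymp d^{2/3}$ and $w\leq C_\eps d^{-1/9}$ at the tips. Hence
\[
-\int_0^R\tilde\sigma X\ell'\,dX\geq\frac12\int_0^RX\Sigma_R\,(w^2)'\,dX=\frac12\int w^2\,d(\nu_R-\mu_R).
\]
Insert these bounds in \eqref{eq:step1}, and add $\frac12\int d(\nu_R-\mu_R)=0$.
\end{proof}

\begin{lem}\label{lem:pointwise}
Let $\Gamma=w^2r(r-\theta)-\xi\rho+h(\ell)$ and $\eta=\frac14(w-\ell)_+^2$. For $0<\ell\leq2$, $0\leq\theta\leq1$ and $r\in\R$,
\[
\Gamma\geq0.57\,(1-\theta)+0.248\,\rho_+^2+0.99\,\eta+0.0008\,(w^2\rho^2+h).
\]
\end{lem}

\begin{proof}
This is a combination, with weights $0.992$ and $0.008$, of
\[
\hbox{(i)}~~\Gamma\geq0.575\,(1-\theta)+\tfrac14\rho_+^2+\eta,\qquad\hbox{(ii)}~~\Gamma\geq\tfrac1{10}(w^2\rho^2+h).
\]
Both are affine in $\theta$, so it is enough to take $\theta\in\{0,1\}$.

Let $\theta=1$. Then $\Gamma=w^2\rho^2+(w^2-\xi)\rho+h$, where $w^2-\xi=w^2(1-\ell)(1+\ell-\ell^2)$. Since $(1+\ell-\ell^2)^2\leq1+2\ell-\ell^2$, we have $(w^2-\xi)^2\leq2w^2h$, which gives (ii). It also gives $h\geq\min_\rho\Gamma\geq\frac14(w-\ell)^2$. This proves (i) if $\rho\leq0$ or $w^2\geq\xi$. In the remaining case $1<\ell<1.62$, and the required inequality $(w^2-\xi)^2\leq(4w^2-1)h$ follows from $(1+\ell-\ell^2)^2\leq1\leq2(1+2\ell)(1-\ell^2/4)$.

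Let $\theta=0$. Then $\Gamma=w^2r^2-\xi r+\frac12+\frac12w^2$. Since $\xi\ell\leq1$, we get $\Gamma\geq\frac12w^2(r^2+1)$, which gives (ii). Moreover,
\[
\min_r\Gamma=\tfrac12+\tfrac12\ell^{-2}-\tfrac14\ell^2(2-\ell)^2.
\]
For $\ell\leq1$ this exceeds $0.575+\eta$, because $\eta\leq(w^2-1)/4$. On $[1,2]$ its minimum is $0.578\ldots$, attained near $\ell=1.42$. Finally, $2w^2\geq\xi$ implies $\Gamma\geq\Gamma|_{\rho=0}+\frac14\rho^2$ for $\rho\geq0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:quant} when $x_0\geq2/3$]
\textit{Step 1. The inner region.} By Lemma \ref{lem:energy} and Lemma \ref{lem:picone}(1) with $v=\tilde u$,
\begin{equation}\label{eq:Esplit}
E\leq E(\tilde u)+\int_O\sigma_+\,dY.
\end{equation}
Let $W_O=\int_Ou^2F^2dm$. Since $\mathcal G=D-\dot N+N-E$, we get
\[
\mathcal G\geq\int_Iw^2r(r-\theta)\,d\nu_R+\int_I\Sigma\ell\,dX-E(\tilde u)+\mathcal G_O,
\]
where
\[
\mathcal G_O=A_++A_--\tfrac14W_O+\int_O(\Sigma-\sigma_+)\,dY
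\]
and $dY$ includes the dry set. We now apply Proposition \ref{prop:core}. If $\beta=V/1.99$, its integrals over $T$ add up to at least
\[
0.616\,\nu_R(T)-0.878\,\mu_R(T)\geq0.616\,X_0\Sigma_R(m_0)-0.262\,\mu(O),
\]
since $\mu_R(T)=R^2\mu([X_0/R,1])\leq\mu(O)$. If $\beta=\eps\Omega$, the same bound holds up to $o(1)$, because $|T|=o(1)$. Next,
\[
\int_I(1-\theta)\,d\nu_R=X_0\big(S_0-\Sigma_R(m_0)\big)-\int_I(\Sigma-\Sigma_R)\,dX.
\]
With $\mathcal R=\int_I\rho_+^2\,d\nu_R$, Lemma \ref{lem:pointwise} therefore gives
\begin{align*}
\mathcal G+o(1)\geq{}&0.57\,x_0S_0-0.262\,\mu(O)+0.248\,\mathcal R+\mathcal G_O+0.01\,\mathcal Q+0.0008\int_I(w^2\rho^2+h)\,d\nu_R\\
&+\int_I\big[0.99\,\eta\,d\nu_R+k\,d\mu_R+(\Sigma-\Sigma_R)(\ell-0.57)\,dX\big].
\end{align*}
The last line is at least $\frac12\int_Ik\,d\mu_R\geq\frac12\int_Ih\,d\mu_R$. Indeed, for $\ell\leq0.57$ we have $k\geq5\eta$ and $\eta\geq\frac14w^2-\frac12\geq3(0.57-\ell)$. Since $V$ is nonincreasing, $\Sigma_RV\geq(R^2-X^2)/2$. As $R\geq2/3$, it follows that
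\[
0.99\,\eta\,d\nu_R+\tfrac12k\,d\mu_R\geq0.99\,\eta\,R^2\,dX/V\geq1.5\,(0.57-\ell)\,dX\geq\Sigma\,(0.57-\ell)\,dX.
\]

\textit{Step 2. The term $W_O$.} Let $\kappa=\sup_I\tau_+/\Sigma$. For $m\in I$, by \eqref{eq:order}, \eqref{eq:num1} and Cauchy--Schwarz,
\[
\tau(m)\leq\eps^3+\int_m^{m_0}(f-F_R)_+\leq\eps^3+\Big(\mathcal R\int_{X/R}^1\frac{dx}{U}\Big)^{1/2}\leq\eps^3+\big(1.51\,\Sigma(m)\mathcal R\big)^{1/2}.
\]
Thus $\kappa S_0\leq\eps^3+(1.51\,S_0\mathcal R)^{1/2}$. By \eqref{eq:K}, Lemma \ref{lem:upper} applies with $a=1+\kappa$, $\varphi(z)=(K^{3/8}z^{5/8}-z/2)_+$ and $K=2.43\,A_+$. Here
\[
\int_Oq\,d\nu=x_0\varphi(S_0)+\int_{x_0}^1\varphi(\Sigma)\,dx\leq\max\varphi\leq0.545\,K,\qquad\int q^2d\nu\leq\int_0^\infty\varphi'^2=\tfrac9{64}2^{8/3}K.
\]
Using $z^{2/3}\leq1+\frac23(z-1)$, \eqref{eq:gpoh} and $\nu(O)\leq S_0$, we obtain
\begin{equation}\label{eq:WO}
\begin{aligned}
\tfrac14W_O&\leq\tfrac14\nu(O)+\tfrac16\big(\kappa S_0+0.545\,K+0.946\sqrt{KS_0}\big)\\
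&\leq\tfrac14\nu(O)+(0.248\,\mathcal R+0.043\,S_0)+(0.98\,A_++0.021\,S_0)+o(1).
\end{aligned}
\end{equation}

\textit{Step 3. The excess stress.} We claim that $\int_O\tau_+\,dY\leq\frac12A_-+o(1)$. If $S_0<\eps^3/0.127$, this follows from \eqref{eq:crude}. Otherwise, for $J\in\mathcal J$ let $s$ be the supremum of $\sigma$ over $J\cap\{\tau>0\}$. By \eqref{eq:fall}, \eqref{eq:resist} and \eqref{eq:num2},
\[
(0.7\,s^{4/3})^2\leq2.35\cdot0.178^{1/3}A_-(J),\qquad\hbox{so}\quad s^{8/3}\leq2.7\,A_-(J).
\]
On $J$ we have $\tau_+\leq s^{-1/3}(s-\Sigma)_+\,\sigma^{1/3}$. Apply \eqref{eq:resist} to the intervals $J\cap\{\Sigma<z\}$, and note that $\min\{0.178,0.195z^5\}^{2/3}\leq0.329\,z^2$. This gives
\[
\int_J\tau_+\,dY\leq s^{-1/3}\int_0^s1.533\cdot0.329\,z^2\,dz\leq0.17\,s^{8/3}\leq\tfrac12A_-(J).
\]

\textit{Step 4. Conclusion.} By \eqref{eq:num2},
\[
0.57\,x_0S_0-0.262\,\mu(O)-\tfrac14\nu(O)=0.32\,x_0S_0-0.512\,\mu(O)\geq0.069\,S_0.
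\]
This exceeds the loss $0.064\,S_0$ in \eqref{eq:WO}. Steps 1--3 thus give $\mathcal D\leq C\mathcal G+o(1)$, where
\[
\mathcal D=S_0+A_++A_-+\mathcal Q+\int_Ih\,d\mu_R+\int_I(w^2\rho^2+h)\,d\nu_R+\int_O(\Sigma-\sigma_+)_+\,dY.
\]
By \eqref{eq:WO} and \eqref{eq:crude}, both $\int_Ou^2f^2dm$ and $\int_O\sigma_+dY$ are at most $C\mathcal D+o(1)$. The same then holds for $\int_O\Sigma\,dY$. By \eqref{eq:order}, $\Sigma-\Sigma_R$ increases on $I$, so it is at most $S_0$ there. Also, $\int_Th\,d\mu_R\leq S_0+o(1)$. Hence \eqref{eq:Esplit} gives
\[
\tfrac32(E-\nu_*)=\tfrac12E+N-\tfrac32\nu_*\leq\int_{I\cup T}h\,d\mu_R+\tfrac12\mathcal Q+2S_0+\int_O(\Sigma+\sigma_+)\,dY\leq C\mathcal D+o(1).
\]
Finally, $|\nu_R(I)-\nu_*|\leq CS_0$ and $(wr-1)^2\leq2w^2\rho^2+4h$. Since $D=\int_Iw^2r^2d\nu_R+\int_Ou^2f^2dm$, we get $|D-\nu_*|\leq C(\mathcal D+\mathcal D^{1/2})+o(1)$. Let $\eps\to0$, and recall that $\dot N=D-\mathcal G$.
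\end{proof}

\subsection{Contact in the bulk}

\begin{proof}[Proof of \eqref{eq:quant} when $x_0<2/3$]
We show that $\mathcal G>0.001$. Then \eqref{eq:W} gives $1+D\leq C\mathcal G$, and \eqref{eq:quant} follows from \eqref{eq:W} and Lemma \ref{lem:energy}.

Suppose instead that $\mathcal G\leq0.001$. Since $E=N$, Lemma \ref{lem:energy} gives
\begin{equation}\label{eq:balance}
\int_{\{u>0\}}\tau\,dY\geq0.
\end{equation}
We will show that the stress is too small for this to hold. Let $A^*(J)=A_-(J)+\frac12A_+(J)$ and $A^*=A^*(O)$.

\textit{Step 1. The stress on $I$.} For $S\leq S_0$ and $\psi\geq-0.373\,S$, let
\[
H_S(\psi)=\tfrac34\big[(\psi+S/2)^{4/3}-(0.127\,S)^{4/3}\big].
\]
Take $m\in I$ with $\psi(m)>-0.373\,S$, and let $J$ be its component in $\{|m|<m_0:\sigma>0.127\,\Sigma\}$. By \eqref{eq:thin}, $\psi\leq-0.373\,S$ at both ends of $J$. Hence $2H_S(\psi(m))\leq\int_J\sigma^{1/3}|\psi_m|$, and \eqref{eq:resist} gives
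\begin{equation}\label{eq:H}
H_S(\psi)^2\leq1.175\,(2m_0)^{1/3}A_I.
\end{equation}
By Lemma \ref{lem:numbers}, this implies $A_I\geq\Phi(\psi):=H_{0.98}(\psi)^2/1.346$. The function $\Phi$ is convex, with $\Phi(0.49)\geq0.347$ and $\Phi'(0.49)\leq1.01$.

\textit{Step 2. We have $A_I+A^*\leq0.325$.} Let $\psi_I=\sup_I\psi_+$, $K_I=0.98^{-5/3}\psi_I^{8/3}$ and $K=\max\{K_I,3.03\,A_+\}$. By \eqref{eq:K}, Lemma \ref{lem:upper} applies with $a=1/2$ and $\varphi(z)=K^{3/8}z^{5/8}$. We have
\[
\int q^2d\nu=\tfrac{25}{16}K^{3/4}\int_0^1\Sigma^{1/4}dx\leq\tfrac{25}{16}K^{3/4}\nu_*^{1/4},\qquad P:=\int q\,d\nu=\int g\,d\mu.
\]
By \eqref{eq:gpoh} and Cauchy--Schwarz,
\[
\int g\,d\nu\leq P+\Big(\nu_*\int q^2d\nu-P^2\Big)^{1/2}\leq\Big(2\nu_*\int q^2d\nu\Big)^{1/2}.
\]
H\"older's inequality and $\nu_*\leq1.054$ now give
\[
\tfrac14W\leq\mathcal B(K):=0.2635\,\big(0.5+1.734\,K^{3/8}\big)^{2/3}.
\]
The tangent to the concave function $\mathcal B$ at $K=0.42$ shows that $\mathcal B(K)\leq0.315+0.165\,K$. If $K=3.03\,A_+$, the claim follows from \eqref{eq:square}.

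Otherwise $\psi_I>0$, and
\[
\Phi(\psi_I)\leq A_I+A^*\leq0.001+\mathcal B(K_I).
\]
At $\psi_I=0.49$ the right side is less than $0.325<\Phi(0.49)$. Beyond this value, the right side divided by $\psi_I^{2/3}$ decreases, while $\Phi(\psi_I)/\psi_I^{2/3}$ increases. Thus $\psi_I<0.49$, and the claim follows again.

Combining Steps 1 and 2 with the convexity of $\Phi$, we get
\begin{equation}\label{eq:tauI}
\tau\leq\psi-0.49\leq-0.99\,(0.022+A^*)\quad\hbox{on}~I.
\end{equation}

\textit{Step 3. The stress on $O$.} For $J=(b,b')\in\mathcal J$, let $a_J=A^*(J)/0.325\leq1$. Add \eqref{eq:fall} to $2^{-1/2}$ times \eqref{eq:rise}, and use \eqref{eq:resist} and \eqref{eq:num1}. On $J$, this gives
\begin{align*}
\Psi&:=\tfrac34\sigma^{4/3}-\tfrac3{16}\Sigma^{4/3}+\tfrac3{4\sqrt2}\psi_+^{4/3}\\
&\leq a_J^{1/2}\Big(0.874\min\{0.927,\,0.38\,\Sigma(b)^5\}^{1/6}-0.139\,\Sigma(b)^{4/3}\Big)\leq0.687\,a_J^{1/2},
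\end{align*}
since the parenthesis is largest where the two entries of the minimum agree.

Write $s=\frac32\sigma-\frac12\Sigma$, so that $\sigma=(2s+\Sigma)/3$, $\psi=(4s-\Sigma)/6$ and $\tau=\frac23(s-\Sigma)$. For fixed $s>0$, the function $\Psi$ is concave in $\Sigma\in[0,2s]$, and its values at both endpoints exceed $0.745\,s^{4/3}$. Hence $s\leq s_J:=0.945\,a_J^{3/8}$ at all points of $J$ where $s\geq\Sigma/2$. As $\Sigma/2<0.945$, it follows that
\begin{equation}\label{eq:tauO}
\tau\leq\tfrac23(0.945-\Sigma)\quad\hbox{on}~O\cap\{u>0\}.
\end{equation}
Moreover, $\tau_+\leq(2/3)^{2/3}s_J^{-1/3}(s_J-\Sigma)_+\,\sigma^{1/3}$ on $J$. Since $\Sigma<0.945$ implies $x>2/3$, \eqref{eq:resist} and \eqref{eq:num2} give
\[
\int_J\tau_+\,dY\leq(2/3)^{2/3}s_J^{-1/3}\int_0^{s_J}1.533\,(0.195\,z^5)^{2/3}dz\leq0.091\,s_J^4\leq0.073\,a_J.
\]
Summing over $J$ and using \eqref{eq:tauI}, we find
\begin{equation}\label{eq:pos}
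\int\tau_+\,dY\leq0.073\,A^*/0.325\leq\min\{0.073,\,0.23\,A^*\}.
\end{equation}

\textit{Step 4. The negative part.} By \eqref{eq:tauI} and \eqref{eq:tauO}, Lemma \ref{lem:upper} applies with $a=1$ and $\varphi(z)=\frac23(0.945-z)_+$. It gives $dY\geq(1-g/3)\,dx$ on $\{u>0\}$, where
\[
\int g\,d\mu\leq\tfrac23\int_{0.7}^1(0.956-1.196\,\omega^{1/3})\,dx\leq0.045.
\]

If $x_0\geq1/2$, then $\int_IdY\geq0.48$. Now \eqref{eq:tauI} and \eqref{eq:pos} contradict \eqref{eq:balance}.

If $x_0<1/2$, use \eqref{eq:H} with $S=1.08$ and $m_0\leq0.6$. Since $H_{1.08}(0.42)^2/1.25>0.34$, we get $\psi\leq0.42$ on $I$. As $\Sigma\leq1.252$, the bound \eqref{eq:tauO} then holds on $I$ as well. For $x\leq0.7$, we thus have $-\tau\geq\chi:=\frac23(1.196\,\omega^{1/3}-0.945)$, and $0\leq\chi\leq0.14\,\Sigma$. Therefore
\[
\int_{\{u>0\}}\tau_-\,dY\geq\int_0^{0.7}\chi\,dx-\frac{0.14\cdot0.045}{3}\geq0.0829-0.0021>0.073.
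\]
Together with \eqref{eq:pos}, this contradicts \eqref{eq:balance}.
\end{proof}

\section{On Theorem \ref{thm:main}}\label{sec:main}

Let $u$ be a weak solution. By evenness, $m(y,t)=\int_0^yu$ satisfies $\partial_tm=-u^3f$. Let $N_j$ be defined as $N$, with the Lipschitz function $(\Sigma-1/j)_+$ in place of $\Sigma$. The chain rule gives
\[
\frac{d}{dt}N_j=\int_{\{\Sigma>1/j\}}u^2fF\,dm.
\]
By \eqref{eq:W} we may let $j\to\infty$. Thus, if $N$ is finite at one time, it is finite and locally absolutely continuous at all times, with derivative $\dot N$. Since $\Sigma\leq C(M-m)^{1/5}$, a finite sixth moment implies $N<\infty$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\lambda=(N/E)^{1/3}$ and $v=u_\lambda$, so that $E(v)=N(v)$. Define
\[
\mathcal H=\log\frac{E(u)N(u)^2}{\nu_*^3}=3\log\frac{E(v)}{\nu_*}\geq0,\qquad z=\int_1^t\lambda^{-6}\,dt'.
\]
After a modification on a null set of times, the energy inequality and \eqref{eq:quant} give, as measures,
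\begin{equation}\label{eq:dH}
d\mathcal H\leq-2\Big(\frac DE-\frac{\dot N}N\Big)dt=-\frac{2\,\mathcal G(v)}{E(v)}\,dz\leq-c\,(1-e^{-\mathcal H/3})\,dz.
\end{equation}
This proves the last assertion of Theorem \ref{thm:mono}. It also shows that
\[
\mathcal H(z)+\int_{\{z'>z\}}\mathcal G(v)\,dz'\leq Ce^{-c_1z}\quad\hbox{for}~z\geq0,
\]
with a universal $c_1\in(0,1)$. By \eqref{eq:quant} again,
\[
\frac{d}{dz}\log N(u)=\frac{\dot N(v)}{N(v)}=1+O\big(\mathcal G(v)+\mathcal G(v)^{1/2}\big).
\]
If $z$ stayed bounded as $t\to\infty$, so would $\lambda=N(u)/N(v)$, contradicting the definition of $z$. Hence $z\to\infty$ and $\lambda=\lambda_\infty e^z(1+O(e^{-c_1z/2}))$ for some $\lambda_\infty>0$. Integrating $dt=\lambda^6dz$, we find
\[
\lambda=(6t)^{1/6}\big(1+O(t^{-c_1/12})\big),\qquad\mathcal H=O(t^{-c_1/6}).
\]

By Lemma \ref{lem:lower}, the Fourier transform of $v-U$ is at most $C\mathcal H^{1/2}$ times the modulus of the frequency. Since $E(v)$ is bounded, this gives $\|v-U\|_2\leq C\mathcal H^{1/8}$. Moreover,
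\[
\|v-U\|_1=2\int(U-v)_+\leq C\|v-U\|_2,\qquad E(v-U)=E(v)-\nu_*-\int(v-U)\Lambda U,
\]
and $\Lambda U\in L^2(\R)$. So $v\to U$ in $L^1\cap H^{1/2}$ at an algebraic rate. Since $U\in H^1$ has compact support, we may replace $\lambda$ by $(6t)^{1/6}$. The estimate extends to every $t\geq1$ by lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:source}]
Since $D\geq cE^4$, we have $E(u(t))+\int_t^\infty D\leq Ct^{-1/3}$. Each $N_j(u(t))$ tends to zero as $t\to0$. By \eqref{eq:W}, summed over dyadic time intervals, $N(u(t))\leq C\int_0^tD^{5/8}\leq Ct^{1/6}$. Thus $\mathcal H$ is bounded on $(0,\infty)$. Also $\lambda\leq Ct^{1/6}$, so $z\to-\infty$ as $t\to0$. By \eqref{eq:dH}, $\mathcal H\equiv0$, and $v=U$ by Lemma \ref{lem:lower}. Finally, $dN/dt=\dot N$ reads $\lambda'=\lambda^{-5}$, so $\lambda^6=6t$.
\end{proof}

\section{On Proposition \ref{prop:exist}}\label{sec:exist}

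We need a nonlocal substitute for the inequalities of Bernis \cite{Bernis}. Its proof is close to that of Lemma \ref{lem:compare}.

\begin{lem}\label{lem:holder}
Let $u\geq0$ be periodic and locally $H^1$, with $f\in L^2_{\rm loc}(\{u>0\})$. Let $D$ be the integral of $u^3f^2$ over the part of one period where $u>0$. Then $[u]_{C^{3/5}(\R)}\leq CD^{1/5}$, with $C$ independent of the period.
\end{lem}

\begin{proof}
For $\kappa>0$, let
\[
v_\kappa(x)=\inf_{y\leq x}\big(u(y)^{3/2}+\kappa(x-y)\big),\qquad\underline u=v_\kappa^{2/3},\qquad e=u-\underline u\geq0.
\]
On each component of $\{e>0\}$, $\underline u$ equals a traveling wave $\zeta=(\kappa(x-x_1))_+^{2/3}$, and it agrees with $u$ at the endpoints. Hence $\int\underline u'^2\leq C\int u'^2$ on the component, and $e$ is locally $H^1$. We have $\underline u\geq\zeta$ to the left of the component and $\underline u\leq\zeta$ to its right. On the component, therefore,
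\[
(\Lambda\underline u)'\geq(\Lambda\zeta)'=c\kappa^2\underline u^{-2},\qquad c=2/(9\sqrt3).
\]
Let $Q=\int e\,\underline u^{-2}$. Since $\int e'\Lambda e=0$, approximating $e$ by $(e-\eps)_+$ gives
\[
c\kappa^2Q\leq-\int e'\Lambda\underline u=-\int e'\Lambda u\leq(DQ)^{1/2}.
\]
The middle terms are finite, so $Q\leq CD\kappa^{-4}$.

Suppose that $v_{2\kappa}(x)-v_\kappa(x)=\eta>0$. On $[x-\eta/(2\kappa),x]$ we then have $u^{3/2}\geq v_\kappa+\eta/2$ and $v_\kappa+\eta\leq u(x)^{3/2}$. Hence $Q\geq\eta^2u(x)^{-5/2}/(6\kappa)$, that is, $\eta\leq Cu(x)^{5/4}D^{1/2}\kappa^{-3/2}$. Summing over $\kappa,2\kappa,4\kappa,\dots$ gives
\[
u(x)^{3/2}-u(y)^{3/2}\leq\kappa|x-y|+Cu(x)^{5/4}D^{1/2}\kappa^{-3/2}
\]
for $y<x$, and by reflection for all $y$. Optimizing in $\kappa$ and dividing by $u(x)^{1/2}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
We use \cite[Theorem 1]{IM11}, rescaled and extended by reflection. For an even, periodic, nonnegative datum in $H^{1/2}$ with $\int1/u<\infty$, it provides a nonnegative solution in $L^\infty_tH^{1/2}\cap L^2_tH^{3/2}$ on any finite time interval. The flux is $u^{3/2}g$, where $g\in L^2$ equals $u^{3/2}f$ on $\{u>0\}$. For almost every $t$, the mass is conserved, $\int1/u$ is finite, and $E(u(t))+\int_0^t\int g^2\leq E(u(0))$. Integrals are over one period.

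Let $u_j$ be such a solution on $(0,j)$, with period $2j$ and datum $u_0+j^{-2}$. When the defect in the energy inequality first exceeds $1/j$ on a set of positive measure, we restart the solution at one of those times, within $j^{-3}$ of their essential infimum. There are $O(j)$ restarts. So the energy inequality holds, up to an error $1/j$, between any two times outside a set of measure $O(j^{-2})$.

By Lemma \ref{lem:holder}, $u_j$ is bounded in $L^5_tC^{3/5}$ on finite time intervals. The fluxes are bounded in $L^2_tL^1$, which gives compactness in time and tightness of the mass. Along a subsequence, $g_j\rightharpoonup g$, and $u_j\to u$ in $C_tL^q_{\rm loc}$ for all $q<\infty$ and in $L^2_tC_{\rm loc}$. The limit belongs to $C_tL^1(\R)$, has mass $2M$, and satisfies $\partial_tu+\partial_x(u^{3/2}g)=0$. By Egorov's theorem in time, $g=u^{3/2}f$ on $\{u>0\}$. Thus $u(t)$ is admissible for almost every $t$.

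To pass to the limit in the energy inequality, it is enough to show that $E(u_j(t))\to E(u(t))$ in measure. Since $\iint g_j^2$ is bounded, we may fix $t$ and a subsequence along which the dissipation at time $t$ is bounded. Then $u_j(t)\to u(t)$ in $C^\alpha_{\rm loc}$ for $\alpha<3/5$. For a smooth cutoff $\chi$ equal to $1$ on $[-L,L]$, the proof of Lemma \ref{lem:energy} gives
\[
2E(u_j)\leq\langle\chi u_j,\Lambda u_j\rangle-\int\chi\Theta[u_j]+\int(1-\chi)\,\sigma[u_j]_+.
\]
As $j\to\infty$ and then $L\to\infty$, the first two terms converge to $2E(u)$. Since $u_j=0$ or $\sigma[u_j]\leq0$ at a minimum of $u_j$, the proof of \eqref{eq:crude} bounds the last term by $C(\int_{L<|x|<j}u_j)^{2/3}$. This is small by tightness. Lower semicontinuity gives the reverse inequality.

Hence $u$ is a weak solution with $\int_0^\infty D\,dt<\infty$. Since $N(u_0)<\infty$, the argument at the start of Section \ref{sec:main} gives $N(u(t))<\infty$ for all $t$.
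\end{proof}

\begin{thebibliography}{99}

\bibitem{Bernis} F. Bernis, \emph{Integral inequalities with applications to nonlinear degenerate parabolic equations}, in Nonlinear Problems in Applied Mathematics, SIAM, 1996.

\bibitem{BF} L. Brasco and G. Franzina, \emph{Convexity properties of Dirichlet integrals and Picone-type inequalities}, Kodai Math. J. 37 (2014).

\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone, and Y. Yao, \emph{Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics}, Invent. Math. 218 (2019).

\bibitem{CT} J. A. Carrillo and G. Toscani, \emph{Long-time asymptotics for strong solutions of the thin film equation}, Comm. Math. Phys. 225 (2002).

\bibitem{DV} M. G. Delgadino and M. Vaughan, \emph{Continuous symmetrizations and uniqueness of solutions to nonlocal equations}, arXiv:2310.13221.

\bibitem{Dyda} B. Dyda, \emph{Fractional calculus for power functions and eigenvalues of the fractional Laplacian}, Fract. Calc. Appl. Anal. 15 (2012).

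\bibitem{FS} R. L. Frank and R. Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. 255 (2008).

\bibitem{GdK} J. Geertsma and F. de Klerk, \emph{A rapid method of predicting width and extent of hydraulically induced fractures}, J. Petrol. Technol. 21 (1969).

\bibitem{GI} M. V. Gnann and S. Ibrahim, \emph{Well-posedness and stability of the self-similar profile for a thin-film equation with gravity}, arXiv:2602.16549.

\bibitem{IM11} C. Imbert and A. Mellet, \emph{Existence of solutions for a higher order non-local equation appearing in crack dynamics}, Nonlinearity 24 (2011); arXiv:1001.5105.

\bibitem{IM15} C. Imbert and A. Mellet, \emph{Self-similar solutions for a fractional thin film equation governing hydraulic fractures}, Comm. Math. Phys. 340 (2015); arXiv:1403.7491.

\bibitem{Lisini} S. Lisini, \emph{Fractional higher order thin film equation with linear mobility: gradient flow approach}, preprint.

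\bibitem{MMS} D. Matthes, R. J. McCann, and G. Savar\'e, \emph{A family of nonlinear fourth order equations of gradient flow type}, Comm. Partial Differential Equations 34 (2009).

\bibitem{ST} A. Segatti and R. Taranets, \emph{On $\alpha$-entropy solutions of a nonlocal thin film equation: existence and finite speed of propagation}, arXiv:2601.19808.

\bibitem{SV} A. Segatti and J. L. V\'azquez, \emph{On a fractional thin film equation}, Adv. Nonlinear Anal. 9 (2020); arXiv:1902.01264.

\bibitem{SS} D. A. Spence and P. Sharp, \emph{Self-similar solutions for elastohydrodynamic cavity flow}, Proc. Roy. Soc. London Ser. A 400 (1985).

\end{thebibliography}

\end{document}
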